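\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}

\begin{document}

\title{Rational conjugacy growth (and how to arrange it)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely presented group which contains a non-abelian free group and whose conjugacy growth series, for a suitable finite symmetric generating set, is a rational function. This disproves the conjecture of Evetts, and of Ciobanu, Evetts and Ho, which grew out of Rivin's irrationality theorem for free groups. More generally, we show that a finitely presented group is a direct factor of a finitely presented group with a rational conjugacy growth series if and only if its conjugacy problem is solvable. We also show that the series of a finitely presented group can be algebraic without being rational, and that it can be rational for one generating set and transcendental for another.
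\end{abstract}

\maketitle

\section*{Introduction}

In the closing sections of \cite{rivin}, Rivin counted the conjugacy classes of a non-abelian free group by length, and proved that their generating function is not rational. He extended this to certain direct products, and conjectured it for all non-elementary hyperbolic groups. His conjecture is now a theorem, and has been succeeded by a much broader one: among finitely presented groups, only the virtually abelian ones should have a rational, or even an algebraic, conjugacy growth series.

In this paper we disprove the broader conjecture. In fact, \emph{every} finitely generated group with solvable conjugacy problem, a free group for instance, acquires a rational series once it is multiplied by a suitable finitely presented group and the product is given suitable generators. For finitely presented groups the hypothesis on the conjugacy problem is also necessary. We do not decide whether a counterexample can have a rational series for all of its generating sets at once.

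The paper is arranged as follows. In Section \ref{statement} we recall the earlier work and state the main result, Theorem \ref{main}. The group we multiply by has two factors. The first, described in Section \ref{nearly}, has a conjugacy growth function which is exponential up to a square root error. The second, described in Section \ref{machine}, is built from a system of Diophantine equations. Its conjugacy classes can be counted without solving the system, except for one explicit collection of classes, on which the solutions prescribe identifications. This leads, in Section \ref{product}, to a counting formula in which the solutions enter as parameters.

After some elementary estimates on lattice points (Section \ref{squares}), we show in Section \ref{cancel} how to compute values of the parameters which cancel the deviation from rationality exactly. In Section \ref{fixed} the recursion theorem supplies a system whose solutions are the values computed from that very system. Finally, Section \ref{apps} draws the consequences, among them the characterization of direct factors (Theorem \ref{character}) and the dependence on the generating set (Corollary \ref{depend}).

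\section{A conjecture and a theorem}
\label{statement}

All generating sets are finite and symmetric. Let $S$ generate $G$. The \emph{length} of a conjugacy class is the least word length of its elements. We write $c_{G,S}(n)$ for the number of classes of length $n$, and $C_{G,S}(n)$ for the number of length at most $n$. The \emph{conjugacy growth series} is
$$\mathcal{F}_{G,S}(z)=\sum_{n\ge0}c_{G,S}(n)z^n=(1-z)\sum_{n\ge0}C_{G,S}(n)z^n.$$

\medskip\noindent
{\bf Fact 1.} The series is rational, for every $S$, if $G$ is virtually cyclic (Ciobanu, Hermiller, Holt and Rees \cite{chhr}), and more generally if $G$ is virtually abelian (Evetts \cite{evetts}).

\medskip\noindent
{\bf Fact 2.} The series is transcendental, for every $S$, if $G$ is non-elementary hyperbolic (Antol\'{\i}n and Ciobanu \cite{ac}), non-elementary relatively hyperbolic (Gekhtman and Yang \cite{gy}), or an integral Heisenberg group of Hirsch length at least $5$ (Vandeputte \cite{vdp}; see \cite{heis} for Hirsch length $3$). It is also transcendental for $BS(1,k)$, $k\ge2$, with the standard generators (Ciobanu, Evetts and Ho \cite{ceh}), and for acylindrically hyperbolic groups whose growth with respect to $S$ is purely exponential (Ding and Yang \cite{dy}).

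\medskip
These facts settle Rivin's conjecture, and they all agree with its successor:

\begin{conjecture}[\cite{evetts,ceh}]
\label{conj}
If $G$ is finitely presented and not virtually abelian, then $\mathcal{F}_{G,S}$ is transcendental for every $S$.
\end{conjecture}

Finite presentation is the point here, since there are infinite finitely generated groups with just two conjugacy classes \cite{osin}; see also \cite{ho}. We shall prove:

\begin{theorem}
\label{main}
Let $\Gamma$ be a finitely generated group with solvable conjugacy problem, and let $f\colon\N\to\Z$ be a computable function with $|f(n)|\le a_f^{\,n+1}$ for some positive integer $a_f$. Then there are a finitely presented group $L$, a generating set $S$ of $G=\Gamma\times L$, an integer $\ell\ge2$ and a quadratic polynomial $P$ with rational coefficients, such that
$$C_{G,S}(n)=P(n)\,\ell^n+f(n)$$
for all sufficiently large $n$. The group $L$ is torsion-free and residually finite, and contains a non-abelian free group.
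\end{theorem}

Already the case $\Gamma=1$, $f=0$ refutes Conjecture \ref{conj}.

Until the end of Section \ref{fixed} we fix $\Gamma$, a generating set $S_\Gamma$, and $f$. The construction involves an integer $\ell$ and a system of equations $\Phi$. The constants implied by $O(\cdot)$ are \emph{absolute}: they do not depend on $\Gamma$, $f$, $\ell$ or $\Phi$. Those implied by $O_\Phi(\cdot)$ can be computed from $\Phi$. We write $a^+=\max(a,0)$ and
$$Q_n=[-n,n]^2\cap\Z^2,\qquad \nabla g(n)=g(n)-2g(n-1)+g(n-2).$$

\section{A group whose series is nearly rational}
\label{nearly}

In a free group \cite{rivin}, and in $BS(1,\ell)$ \cite{ceh}, most conjugacy classes correspond to necklaces, and Burnside's lemma produces a division by the length. We undo this division with a Heisenberg group. For $\ell\ge2$, let
$$H=(\Z[1/\ell]\times\Z\times\Z)\rtimes\langle t\rangle,\qquad t(a,b,c)t^{-1}=(\ell a,\,b,\,c+b).$$
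This is an ascending HNN extension of $\Z^3$, so it is finitely presented and torsion-free. Being finitely generated and metabelian, it is residually finite. Let $S_H$ consist of $(0,1,0)$, the elements $(a,0,c)t$ for integers $0\le a<\ell$ and $0\le c\le1$, and their inverses.

\begin{lemma}
\label{Hcount}
The conjugacy problem in $H$ is solvable, uniformly in $\ell$. Moreover $c_{H,S_H}(m)\ge\ell^m$, and
$$c_{H,S_H}(m)=2\,\frac{\ell+1}{\ell-1}\,\ell^m+O\bigl((m+1)^4\ell^{m/2}\bigr).$$
\end{lemma}

\begin{proof}
The map $(a,b,c)t^e\mapsto(e,b)$ is a homomorphism, and each generator has $|e|+|b|=1$. Fix $e>0$ and $b$. Conjugation by $(a',b',c')$ adds $((1-\ell^e)a',0,-eb')$ to $(a,b,c)$. So the classes lying over $(e,b)$ are the orbits of the permutation
$$(a,c)\mapsto(\ell a,c+b)\quad\text{of}\quad \Z/(\ell^e-1)\times\Z/e.$$
Every pair $(a,c)$ is represented by $(0,b,0)$ followed by $e$ generators, so all these classes have length exactly $e+|b|$. The $e$-th power of the permutation is trivial. For $0<i<e$, its $i$-th power has at most $e(\ell^{\gcd(i,e)}-1)\le e\ell^{e/2}$ fixed points. By Burnside's lemma, the number of classes lies between $\ell^e-1$ and $\ell^e+e\ell^{e/2}$. Inversion takes care of $e<0$. Summing over $|e|+|b|=m$, $e\ne0$, we get the lower bound and the main term, with an error $O((m+1)^2\ell^{m/2})$.

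The classes with $e=0$ are the orbits of $\langle t\rangle$ on the base group. Along a word of length $m$ with $e=0$, the exponent of $t$ varies by at most $m/2$. After conjugation by a power of $t$, such a word equals $(a,b,c)$ with $a\in\Z$, $|a|\le m\ell^{m/2}$, $|b|\le m$ and $|c|\le m^2$. This accounts for $O((m+1)^4\ell^{m/2})$ classes. In both cases our description of the classes is effective.
\end{proof}

Let $\ell^m\omega(m)$ be the number of classes of length $m$ in $\Gamma\times H$, with respect to $S_\Gamma\cup S_H$. We put $\omega(m)=0$ for $m<0$.

\begin{corollary}
\label{omega}
Let $\ell\ge|S_\Gamma|^2$. Then $\omega(0)=1$, and there is a real number $\gamma$, with $1\le\gamma=O(1)$, such that
$$1\le\omega(m)=\gamma+O(\ell^{-m/3})\qquad(m\ge0).$$
Both $\omega$ and $\gamma$ are computable, uniformly in $\ell$.
\end{corollary}

\begin{proof}
The sequence $\ell^m\omega(m)$ is the convolution of $c_{H,S_H}$ with the computable sequence $c_{\Gamma,S_\Gamma}(i)\le\ell^{i/2}$. Take $\gamma=2\frac{\ell+1}{\ell-1}\mathcal{F}_{\Gamma,S_\Gamma}(1/\ell)$. Lemma \ref{Hcount} then gives $\omega(m)-\gamma=O((m+1)^5\ell^{-m/2})$.
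\end{proof}

\section{A group built from Diophantine equations}
\label{machine}

The second factor is an HNN extension of a free abelian group, with several stable letters. In such groups conjugacy is decidable for elements which are not conjugate into the base (Beeker \cite{beeker}), but may be undecidable in the base \cite{bmv}. We exploit this contrast, and prove the quantitative statements we need. For Britton's lemma, and for the classical use of Diophantine sets in constructing finitely presented groups, see \cite[Chapter IV]{ls}.

By a \emph{system} $\Phi$ we mean a finite set of polynomial equations of degree at most $2$, with integer coefficients, in integer unknowns $x\in\Z^{26}$, $d\in\Z^2$ and $w=(w_1,w_2,\dots)$, in which $d$ occurs only in monomials of degree one. Put
$$\Lambda_\Phi(x)=\bigl\langle\, d \bigm| (x,d,w)\text{ solves $\Phi$ for some }w\,\bigr\rangle\le\Z^2.$$

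Let $U$ be the lattice of vectors $u=(y,x,d,w)$, where $y\in\Z$ is an extra coordinate, and let $U_0=\{y=0,\ x=0\}$. Let $V$ be a lattice with one coordinate for each equation. Replace the monomials $XY$, $X$ and $1$ in $\Phi$ by $X(a)Y(u)$, $X(a)y(u)$ and $y(a)y(u)$. This gives a bilinear map $B\colon U\times U\to V$ such that $B(a,u)$ does not depend on $d(u)$, and such that $a=(1,x,d,w)$ satisfies $B(a,a)=0$ exactly when $(x,d,w)$ solves $\Phi$.

Let $A=U\oplus U\oplus V\oplus\Z^2$. We write its elements as $v=(u,u',u'',c)$, and $y(v)$, $x(v)$, $d(v)$ refer to the first summand. Put
$$A_0=\{u'=0,\ u''=0\},\qquad A_1=\{u'=u,\ u''=0\}.$$
Each of the following automorphisms $\tau$ of $A$ maps the indicated subgroup $A_\tau$ onto itself:
$$
\begin{array}{llll}
\tau&\tau(u,u',u'',c)&A_\tau&\\ \hline
P_0&(-u,-u',-u'',c)&A_0&\\
P_e&(u+y(u)e,\,u',\,u'',\,c)&A_0&e\text{ in the standard basis of }U_0\\
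T_e&(u,\,u'+y(u)e,\,u''+B(e,u),\,c)&A&e\text{ in the standard basis of }U\\
R&(u,\,u',\,u'',\,c+d(u))&A_1&
\end{array}
$$
Informally, the $P_e$ guess a solution, the $T_e$ test it, and $R$ records it. Taking one stable letter for each $\tau$, we define
$$K=\bigl\langle A,\ \tau \bigm| \tau v\tau^{-1}=\tau(v)\text{ for }v\in A_\tau\bigr\rangle.$$
The last summand $\Z^2$ is central in $K$. Let $S_K$ consist of the identity, the stable letters, the standard basis vectors of $U\oplus U\oplus V$, and their inverses. The basis of the central summand is \emph{not} included.

\begin{lemma}
\label{Kbasic}
The group $K$ is finitely presented, torsion-free and residually finite, and contains a non-abelian free group.
\end{lemma}

\begin{proof}
Only residual finiteness needs comment. Replacing $A$ by $A/nA$ gives a quotient of $K$ which is an HNN extension of a finite group, hence virtually free. Each $A_\tau$ is a direct summand of $A$, so a given non-trivial reduced word stays non-trivial and reduced when $n$ is large.
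\end{proof}

If $F$ is the free group on the stable letters, there is a homomorphism $K\to A\rtimes F$ which is the identity on $A$. Up to sign, the maps $\tau$ preserve $y$, change $u$ and $u'$ by multiples of $y$, and change $u''$ and $c$ by linear functions of $u$. Hence:

\begin{observation}
\label{size}
For $j\ge1$, a product of at most $j$ of the maps $\tau^{\pm1}$ has matrix entries $O_\Phi(j^2)$, and an element of $A\cap S_K^j$ has coordinates $O_\Phi(j^3)$.
\end{observation}

\begin{definition}
A \emph{family} is the preimage in $K$ of a conjugacy class of $K/\Z^2$. The \emph{period lattice} of a family $\psi$ is
$$\Lambda_\psi=\{\lambda\in\Z^2\mid g\lambda\text{ is conjugate to }g\},\qquad g\in\psi.$$
Thus the classes in $\psi$ are those of the elements $g\lambda$, with $\lambda\in\Z^2/\Lambda_\psi$. A family is \emph{special} if it contains one of the vectors
$$v_{k,x}=\bigl(k(1,x,0,0),0,0,0\bigr),\qquad k\ge1,\quad x\in\Z^{26},$$
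and is \emph{ordinary} otherwise.
\end{definition}

\begin{proposition}
\label{families}
\leavevmode
\begin{enumerate}
\item[(a)] The vectors $v_{k,x}$ lie in distinct families, with period lattices $k\Lambda_\Phi(x)$.
\item[(b)] Given $\Phi$ and $g,g'\in K$, one can decide whether the family of $g$ is ordinary. If it is, one can compute the set
$$I(g,g')=\{\lambda\in\Z^2\mid g\text{ is conjugate to }g'\lambda\}.$$
\item[(c)] One can compute from $\Phi$ an integer $\kappa\ge2$ with the following property. Let $g,g'\in S_K^j$ lie in the same ordinary family $\psi$, and let $t=\kappa(j+1)^{11}$. Then $I(g,g')$ meets $Q_t$, and $\Lambda_\psi$ is generated by vectors in $Q_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $j\ge1$. Write a word of length at most $j$ around a circle, and perform Britton reductions for as long as possible. Either a cyclic permutation of the word represents an element of $A$, or the word is conjugate to a cyclically reduced product
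\begin{equation}
\label{cyclic}
\tau_1a_1\cdots\tau_ma_m,\qquad 1\le m\le j,\quad a_i\in A\cap S_K^j,
\end{equation}
where the $\tau_i$ are stable letters or their inverses. No family contains elements of both kinds.

\medskip\noindent
\emph{Elements of $A$.} By Britton's lemma, two elements of $A$ are conjugate exactly when they are joined by a chain of moves $v\mapsto\tau^{\pm1}(v)$ with $v\in A_\tau$. Let $\approx$ be the equivalence relation generated by the moves other than $R$. These moves preserve $c$ and commute with central translations, while an $R$-move is the central translation by $\pm d(v)$. So $v$ and $v'$ lie in the same family if and only if $v'\approx v+c(v')-c(v)$. Furthermore, the period lattice is generated by the vectors $d(\tilde v)$, where $\tilde v\in A_1$ and $\tilde v\approx v$.

The maps $T_e$ generate an action of $U$, namely
$$a\cdot(u,u',u'',c)=(u,\,u'+y(u)a,\,u''+B(a,u),\,c).$$
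Suppose first that the $U$-orbit of $v$ misses $A_0$. Then this orbit is the whole $\approx$-class, and the family is ordinary. The period lattice is $\Z d(v)$ if the orbit meets $A_1$, and is $0$ otherwise.

Suppose now that the orbit meets $A_0$, necessarily in the point $(u,0,0,c)$. The $\approx$-class is then the union of the $U$-orbits of the points $(\tilde u,0,0,c)$ with $\tilde u\in\pm u+y(u)U_0$. Such an orbit meets $A_1$ if and only if
\begin{equation}
\label{test}
\tilde u=y(\tilde u)a\quad\text{and}\quad B(a,\tilde u)=0\qquad\text{for some }a\in U.
\end{equation}
If $y(u)\ne0$ and $u\in y(u)U$, the family is special. In this case $\tilde u=\pm k(1,x,d,w)$, with $k,x$ fixed and $d,w$ arbitrary, and (\ref{test}) says that $(x,d,w)$ solves $\Phi$. This proves (a). In the remaining cases the family is ordinary and (\ref{test}) can hold only for $\tilde u=0$, so the period lattice is $0$.

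The relation $\approx$, and the division into cases, are decided by linear algebra over $\Z$. This gives (b) for elements conjugate into $A$, and (c) follows for them from Observation \ref{size}.

\medskip\noindent
\emph{Other elements.} We may take $g$ and $g'$ in the form (\ref{cyclic}). Their axes in the Bass--Serre tree both pass through the vertex with stabilizer $A$. So $g$ is conjugate to $g'\lambda$ if and only if some $v_0\in A$ conjugates one of the $m$ cyclic permutations of $g$ to $g'\lambda$ (this is Collins's lemma). Fix such a permutation, and call it $\tau_1a_1\cdots\tau_ma_m$. By Britton's lemma, the condition is that $g'=\tau_1a_1'\cdots\tau_ma_m'$, with the same stable letters, and that
\begin{equation}
\label{linear}
v_{i-1}\in A_{\tau_i},\quad v_i=\tau_i^{-1}(v_{i-1})+a_i-a_i'\quad(1\le i\le m),\qquad v_m=v_0+\lambda.
\end{equation}
These are linear equations over $\Z$, which proves (b).

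For (c) it suffices to show that the set of $\lambda$ for which (\ref{linear}) is solvable, if not empty, is a coset with a representative and generators of size $O_\Phi(j^{11})$. Indeed, $I(g,g')$ and $\Lambda_\psi=I(g,g)$ are unions of such cosets. By Observation \ref{size}, we have $v_i=M_iv_0+b_i$, with $M_i=O_\Phi(j^2)$ and $b_i=O_\Phi(j^6)$. There are three cases.

If $R$ does not occur, then $\lambda=c(b_m)$.

If no letter of type $P$ occurs, then $\lambda=c(b_m)-\epsilon\, d(v_0)$, where $\epsilon$ is the exponent sum of $R$. Let $e\in U$ be one of the two basis vectors belonging to $d$. The vector $(e,e,0,0)$ lies in $A_1$, is fixed by all letters of type $T$, and is fixed by $R$ modulo $\Z^2$. Its multiples can therefore be added to $v_0$. So the set of values of $\lambda$, if not empty, is $c(b_m)+\epsilon\Z^2$.

Suppose finally that both types occur. Rotating the indices in (\ref{linear}) does not change the set of values of $\lambda$. So we may assume that $\tau_1$ has type $P$, that $\tau_2,\dots,\tau_i$ have type $T$, and that $\tau_{i+1}=R^{\pm1}$. Write $v_0=\tau_1(u,0,0,c)$. The value of $c$ is immaterial, and we take it to be $0$. Then $v_i=a\cdot(u,0,0,0)+b_i$, where $a\in U$ is fixed and has size at most $j$. The condition $v_i\in A_1$ forces
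$$u=\eta a+b,\qquad\eta\in\Z,$$
where $b=O_\Phi(j^6)$ is fixed. On substitution, (\ref{linear}) becomes a set of linear equations in the single unknown $\eta$, together with a formula $\lambda=\lambda_0+\eta\lambda_1$. In all of these the coefficients of $\eta$ are $O_\Phi(j^3)$ and the constant terms are $O_\Phi(j^8)$. Either every integer $\eta$ is a solution, or there is at most one, of size $O_\Phi(j^8)$. In both cases the required bound holds.
\end{proof}

We also need to know which elements of a special family are short. Define the \emph{depth} of $x\in\Z^{26}$ to be $1+\|x\|_1$, and put
$$E_{k,x}(j)=\{c(v)\mid v\in A\cap S_K^j\text{ lies in the family of }v_{k,x}\}.$$
By the preceding proof, this set can be computed from $\Phi$, and the classes of the family which meet $S_K^j$ are those of $v_{k,x}+\lambda$ with $\lambda\in E_{k,x}(j)$.

\begin{lemma}
\label{short}
Let $x$ have depth $J$, and let $j=kJ+\sigma$. Then $E_{k,x}(j)$ is empty for $\sigma<0$, and equals $\{0\}$ for $\sigma=0,1$. For all $\sigma\ge0$ it contains $0$ and lies in $Q_s$, where $s=(\sigma+k)^3\le j^3$.
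\end{lemma}

\begin{proof}
The stable letters act on the coordinates $(y,x)$ by $\pm1$. So a word representing a vector of the family contains at least $k$ letters belonging to the coordinate $y$, and at least $k(J-1)$ belonging to $x$. On the other hand, $v_{k,x}\in S_K^{kJ}$. If $\sigma\le1$ there is no room for a stable letter, since the word is trivial in $F$, and so $c=0$.

In general, pass to the quotient of $A\rtimes F$ which retains only the coordinates $(y,d,c)$ of $A$. At most $\sigma+k$ letters of the word survive. By induction on $i$, a product of $i$ letters has $|y|\le i$, $\|d\|_\infty\le i^2$ and $\|c\|_\infty\le i^3$.
\end{proof}

\section{Counting classes in the product}
\label{product}

Let $L=H\times K$. We give $G=\Gamma\times L$ the generating set
$$S=(S_\Gamma\cup S_H\cup S_K)\cdot Q_1,$$
where $Q_1$ lies in the central subgroup $\Z^2$ of $K$. Since $1\in S_K$, the ball of radius $n$ is $(S_\Gamma\cup S_H\cup S_K)^nQ_n$. A class of $G$ is the product of a class of $\Gamma\times H$, of length $m$ say, and a class of $K$. It meets the ball exactly when $m\le n$ and the class of $K$ meets $S_K^{n-m}Q_n$.

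For a finite set $E\subset\Z^2$ and a subgroup $\Lambda\le\Z^2$, let
$$\nu(E,\Lambda;n)=\text{the number of cosets of $\Lambda$ which meet }E+Q_n.$$
If an ordinary family $\psi$ meets $S_K^j$, fix $g\in\psi\cap S_K^j$. For each class in $\psi$ which meets $S_K^j$, choose one $\lambda\in Q_{\kappa(j+1)^{11}}$ with $g\lambda$ in that class, as Proposition \ref{families} allows. Let $E_\psi(j)$ be the set of chosen vectors. If $\psi$ misses $S_K^j$, let $E_\psi(j)$ be empty.

\begin{definition}
A \emph{configuration} is an arbitrary map $\Lambda$ from $\Z^{26}$ to the set of subgroups of $\Z^2$. For a configuration $\Lambda$ we put
\begin{align}
\mathcal{N}_\Lambda(j,n)&=\sum_{\psi\text{ ordinary}}\nu\bigl(E_\psi(j),\Lambda_\psi;n\bigr)+\sum_{k,x}\nu\bigl(E_{k,x}(j),k\Lambda(x);n\bigr),\label{Ndef}\\
C_\Lambda(n)&=\ell^n\sum_{j=0}^n\ell^{-j}\,\omega(n-j)\,\mathcal{N}_\Lambda(j,n).\label{Cdef}
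\end{align}
\end{definition}

When $\Lambda=\Lambda_\Phi$, formula (\ref{Ndef}) counts the classes of $K$ which meet $S_K^jQ_n$. To summarize:

\begin{observation}
\label{formula}
We have $C_{G,S}=C_{\Lambda_\Phi}$. For every configuration $\Lambda$, the number $C_\Lambda(n)$ is an integer which can be computed from $\Phi$, $\ell$, and the values of $\Lambda$ at points of depth at most $n$. Moreover $\mathcal{N}_\Lambda(j,n)\le|S_K|^j(2n+1)^2$.
\end{observation}

The last bound holds because the sets $E$ in (\ref{Ndef}) have at most $|S_K|^j$ elements in total. Note that computing $C_\Lambda$ never requires us to solve $\Phi$.

\section{Some facts about unions of squares}
\label{squares}

\begin{lemma}
\label{boxes}
Let $s,t\ge1$, let $\emptyset\ne E\subset Q_s$, and let $\Lambda$ be generated by vectors in $Q_t$. Write $\nu(n)=\nu(E,\Lambda;n)$.
\begin{enumerate}
\item[(a)] If $n\ge3st+2$, then $\nabla\nu(n)=8$ when $\Lambda=0$, and $\nabla\nu(n)=0$ otherwise. If $\Lambda$ has rank two, it is enough that $n\ge t+2$.
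\item[(b)] Let $\Lambda=\Z(a,b)$, with $a,b\ge1$ and $|a-b|\le2s$, and let $n\ge12s^2+2$. Then $\nabla\nu(n)=O(s^2)$, and $\nabla\nu(n)=0$ if $2n>a+4s+4$.
\item[(c)] For $a\ge1$, let $D(n)=\nu(E,0\times\Z;n)-\nu(E,a\Z\times\Z;n)$. Then
$$0\le D(n)\le(2n+2s+1-a)^+.$$
For $n\ge2$ we have $\nabla D(n)=O(s)$, and $\nabla D(n)=0$ if $|2n-a|>2s+4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E'$ be a non-empty finite set of diameter at most $\delta$ in the maximum norm. For $2n+1\ge\delta$, any intersection of squares $e+Q_n$, $e\in E'$, has $(2n+1-\alpha)(2n+1-\beta)$ points, with $\alpha,\beta$ independent of $n$. By inclusion and exclusion, $|E'+Q_n|$ is then a polynomial in $n$ with leading term $4n^2$. Thus
\begin{equation}
\label{eight}
\nabla|E'+Q_n|=8\qquad\text{if }2n-3\ge\delta.
\end{equation}
Put $Y=E+Q_n$.

(a) The case $\Lambda=0$ follows from (\ref{eight}). If $\Lambda$ has rank two, then $Q_t$ meets every coset, so $\nu$ is constant for $n\ge t$.

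Let $\Lambda=\Z\lambda$, with $0\ne\lambda\in Q_t$. We count each coset by its first point in $Y$, that is, by the point $p\in Y$ such that $p-i\lambda\notin Y$ for all $i\ge1$. It suffices to test $i\le4s$. Indeed, suppose that $p\in e+Q_n$ with $e\in E$, and that $p-i\lambda\in Y$ with $i>4s$. Each coordinate of $p-2s\lambda$ either equals that of $p$ or lies in $[s-n,n-s]$, so $p-2s\lambda\in e+Q_n$. Therefore
$$\nu(n)=\Bigl|\bigcup_{i=0}^{4s}(Y+i\lambda)\Bigr|-\Bigl|\bigcup_{i=1}^{4s}(Y+i\lambda)\Bigr|,$$
and (\ref{eight}) applies to both terms, with $\delta=6st$.

(b) If $\min(a,b)<2s$, apply (a) with $t=4s$. Otherwise, put $\lambda=(a,b)$. A point of a coset lying strictly between two of its points in $Y$ belongs to $Q_{n-s}\subset Y$. So $Y$ meets each coset in consecutive points, and
$$\nu(n)=|Y|-|Y\cap(Y+\lambda)|=|Y\cup(Y+\lambda)|-|Y|.$$
If $2n>a+4s+4$, apply (\ref{eight}) to the second expression. If not, use the first: we have $\nabla|Y|=8$, while $Y\cap(Y+\lambda)\subset Q_{n+s}\cap(Q_{n+s}+\lambda)$ has $O(s^2)$ points, and the same bound holds at $n-1$ and $n-2$.

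(c) Let $Y'$ be the projection of $Y$ to the first coordinate, so that $D(n)=|Y'|-|Y'\bmod a|$. The set $Y'$ contains an interval of $2n+1$ integers and is contained in an interval of $2n+2s+1$ integers. This gives the bound on $D$. It also gives $D(n)=(2n+1-a)^++O(s)$, whence $\nabla D=O(s)$. If $2n-a<-2s-4$, then $D$ vanishes at $n$, $n-1$ and $n-2$. If $2n-a>2s+4$, then at these three arguments $Y'$ is an interval meeting every residue class, so $D$ is affine there.
\end{proof}

When $E=\{0\}$ we can be exact. For $N,p\ge1$,
\begin{align}
\nu\bigl(\{0\},\Z(2N+1,2N-1);n\bigr)&=(2n+1)^2-4(n-N)^+(n-N+1)^+,\label{step}\\
\nu\bigl(\{0\},(2p-1)\Z\times\Z;n\bigr)&=2n+1-2(n-p+1)^+.\label{pulse}
\end{align}
The second difference of (\ref{step}) is $8$ for $2\le n\le N$ and $0$ for $n>N$. That of (\ref{pulse}) is $-2$ at $n=p$ and $0$ elsewhere.

\section{Cancelling the deviation from rationality}
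\label{cancel}

Let $\ell_0$ be a sufficiently large absolute integer. Given $\Phi$, put
$$\ell=\max\bigl(\ell_0,\ |S_\Gamma|^2,\ |S_K|^4,\ a_f^2\bigr),\qquad J_0=\ell_0(\kappa+\ell^2).$$
For a configuration $\Lambda$, put
$$\rho(n)=\nabla\bigl[\ell^{-n}\bigl(C_\Lambda(n)-f(n)\bigr)\bigr].$$
Note that $\ell^n\rho(n)$ is an integer. The goal of this section is:

\begin{theorem}
\label{tuning}
There is an algorithm which, given any system $\Phi$ and any $x\in\Z^{26}$, outputs generators of a subgroup $\Lambda(x)\le\Z^2$, in such a way that the resulting configuration has $\rho(n)=q$ for all large $n$. Here $q$ is a positive rational number depending on $\Phi$.
\end{theorem}

The idea is that a point of depth $J$, when given the lattice in (\ref{pulse}), lowers $\rho(p)$ by an amount comparable to $\ell^{-J}$. It can thus serve as the $J$-th digit of a correction to $\rho(p)$. To obtain digits of both signs we install many such lattices beforehand, and balance them with the lattices in (\ref{step}).

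\subsection{The initial configuration}

There are at least $J^{25}/25!$ points of depth $J$, and for $J\ge J_0$ this exceeds $9\ell^2J^{24}$. For each $J\ge J_0$ we assign the following roles to distinct points of depth $J$, in some fixed computable way.
\begin{itemize}
\item There are $\ell^2$ \emph{steps}, with $\Lambda(x)=\Z(2J^{24}+1,\,2J^{24}-1)$.
\item For each integer $p\in[J,J^{24}]$ there are $5\ell^2$ \emph{pulses of level $p$}. A pulse is either \emph{on}, with $\Lambda(x)=(2p-1)\Z\times\Z$, or \emph{off}, with $\Lambda(x)=0\times\Z$. Initially $4\ell^2$ pulses of each level are on and $\ell^2$ are off.
\item There are $2\ell^2$ \emph{counters}, with $\Lambda(x)=\Z^2$ or $2\Z\times\Z$. Initially half are in each state.
\item There are $\ell^2$ \emph{dials}, with $\Lambda(x)=0$ or $\Z^2$.
\end{itemize}
All other points have $\Lambda(x)=\Z^2$.

We set the dials once and for all. Let $\mathcal{Z}(j)\le\ell^{j/4}$ be the number of terms of (\ref{Ndef}) whose set is non-empty and whose lattice is $0$, and put
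\begin{equation}
\label{qdef}
q=8\gamma\sum_{j\ge0}\ell^{-j}\mathcal{Z}(j).
\end{equation}
Only ordinary families and dials contribute to $q$. By Proposition \ref{families}, the former contribute a computable real number $q_{\mathrm{ord}}$. By Lemma \ref{short}, a dial of depth $J$ which is set to $0$ contributes
$$q_J=8\gamma\sum_{k\ge1}\sum_{j\ge kJ}\ell^{-j}=\frac{8\gamma\ell}{(\ell-1)(\ell^J-1)}.$$
We have $q_J>\ell^{-J}$ and $\ell\le q_J/q_{J+1}\le\ell+1$.

Choose $q^*\in\ell^{-J_0}\Z$ such that the remainder $q^*-q_{\mathrm{ord}}$ lies in $(q_{J_0},3q_{J_0})$. For $J=J_0+1,J_0+2,\dots$ in turn, subtract a multiple of $q_J$ so as to bring the remainder into $(q_J,3q_J)$, and set that many dials of depth $J$ to $0$. At most $3(\ell+1)\le\ell^2$ dials are needed. All other dials are set to $\Z^2$. These choices can be made effectively, since they involve only strict inequalities between computable reals. The remainder tends to $0$, so
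\begin{equation}
\label{qrational}
0<q=q^*\in\ell^{-J_0}\Z.
\end{equation}

\subsection{An estimate for new levels}

From now on only pulses and counters will be switched. This does not change $q$.

\begin{lemma}
\label{fresh}
Let $J\ge J_0$, and suppose that all pulses of depth at least $J$ are in their initial states. Then, whatever the states of the other pulses and of the counters,
$$|\rho(n)-q|\le\ell^{3/2-J}\qquad\text{for }(J-1)^{24}<n\le J^{24}.$$
\end{lemma}

\begin{proof}
By Observation \ref{formula}, the terms of (\ref{Cdef}) with $j>3J/2$ contribute $O(n^2\ell^{-9J/8})$ to $\rho(n)$. Replacing $\omega$ by $\gamma$ in the other terms costs $O(n^2\ell^{-(n-2)/3})$, and $f$ contributes $O(\ell^{(3-n)/2})$. Hence
\begin{equation}
\label{truncated}
\rho(n)=\gamma\sum_{j\le3J/2}\ell^{-j}\,\nabla\mathcal{N}_\Lambda(j,n)+O(\ell^{-J}),
\end{equation}
where $\nabla$ acts on $n$. We sort the non-zero terms of (\ref{Ndef}) into four groups. For a term $(k,x)$ we write $J'$ for the depth of $x$, and put $j=kJ'+\sigma$ and $s=(\sigma+k)^3\le j^3$, as in Lemma \ref{short}. Note that $n\ge12s^2+2$.

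\smallskip
(i) \emph{Terms which come neither from a step nor from a pulse that is on.} The set and the generators of the lattice lie in $Q_t$, where $t=\kappa(j+1)^{11}$. Since $J\ge\ell_0\kappa$, we have $n\ge3t^2+2$. By Lemma \ref{boxes}(a) these terms contribute $8\mathcal{Z}(j)$ to $\nabla\mathcal{N}_\Lambda(j,n)$. So, by (\ref{qdef}), they contribute $q+O(\ell^{-J})$ to (\ref{truncated}).

\smallskip
(ii) \emph{The other terms with $k\ge2$.} Here $J'\le3J/(2k)$, so the generators of the lattice have size at most
$$3kJ'^{24}\le6(3/4)^{24}J^{24}<n/2.$$
The second difference vanishes, by Lemma \ref{boxes}(a) for a pulse and by Lemma \ref{boxes}(b) for a step.

\smallskip
(iii) \emph{The other terms with $k=1$ and $\sigma\le1$.} The set is $\{0\}$, so (\ref{step}) and (\ref{pulse}) apply. If $J'<J$, then $n>J'^{24}$, and every term has second difference $0$. If $J'\ge J$, then $J'\le n\le J'^{24}$. For each $j$ the steps and the pulses of depth $J'$ then contribute $8\ell^2-2\cdot4\ell^2=0$.

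\smallskip
(iv) \emph{The other terms with $k=1$ and $\sigma\ge2$.} Fix $J'$ and $\sigma$. By Lemma \ref{boxes}(b), each step contributes $O(s^2)$. By parts (a) and (c) of that lemma, each pulse contributes $O(s)$, and only pulses of $O(s)$ levels contribute at all. The total is $O(\ell^2s^2)$, and it vanishes if $n>J'^{24}+2s+3$. The latter holds whenever $J'\le J-2$, because then $n-J'^{24}>(J-2)^{23}$. So these terms contribute
$$\sum_{J'\ge J-1}\ \sum_{\sigma\ge2}\ell^{-J'-\sigma}\,O\bigl(\ell^2(\sigma+1)^6\bigr)=O(\ell^{1-J})$$
to (\ref{truncated}).

\smallskip
Altogether $\rho(n)-q=O(\ell^{1-J})$, which is enough since $\ell\ge\ell_0$.
\end{proof}

\subsection{Correcting one digit}

For $J\ge J_0$, let $I_J$ be the set of integers $n>(J_0-1)^{24}$ with $J\le n\le J^{24}$.

\begin{lemma}
\label{digit}
Suppose that the pulses and counters of depth $J$ are in their initial states, and that $|\rho-q|\le\ell^{3/2-J}$ on $I_J$. Then one can effectively switch some of them so that afterwards $|\rho-q|\le\ell^{1/2-J}$ on $I_J$, and $\rho(J)=q$ if $J\in I_J$.
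\end{lemma}

\begin{proof}
Switch on a pulse of depth $J$ and level $p\in I_J$, and consider first its terms with $k=1$ and $\sigma\le1$. By (\ref{Cdef}) and (\ref{pulse}), they lower $\rho(n)$ by $\ell^{-J}\Pi(n,p)$, where
$$\Pi(n,p)=\nabla\bigl[2(n-p+1)^+\,\tilde\omega(n-J)\bigr],\qquad\tilde\omega(m)=\omega(m)+\omega(m-1)/\ell.$$
Switching a pulse off has the opposite effect.

The rational matrix $\Pi=(\Pi(n,p))_{n,p\in I_J}$ is lower triangular. Its diagonal entries $2\tilde\omega(n-J)$ are at least $2$, and are $O(1)$. For $n>p$ we have $\nabla(n-p+1)^+=0$, while $\tilde\omega(m)=\gamma(1+1/\ell)+O(2^{-m/3})$ for $m\ge-2$. So the sum $r_m$ of the absolute values of the off-diagonal entries in the row $n=J+m$ is $O((m+1)^22^{-m/3})$. In the operator norm on bounded sequences, it follows that $\|\Pi\|=O(1)$. By forward substitution, also
$$\|\Pi^{-1}\|\le\prod_m(1+r_m)=O(1).$$

Round the coordinates of $\ell^J\Pi^{-1}(\rho-q)$ to the nearest integers $b_p$. Then $b_p=O(\ell^{3/2})$, so $|b_p|\le\ell^2$. For each $p\in I_J$, switch on $b_p$ pulses of level $p$ if $b_p\ge0$, and switch off $-b_p$ of them otherwise. If only the terms considered so far had changed, we would now have $\rho-q=O(\ell^{-J})$ on $I_J$. We claim that the other terms also change $\rho(n)$ by $O(\ell^{-J})$, for every $n\in I_J$.

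A term with $k\ge2$ has $2J\le j\le n$, and its count $\nu$ is at most $(2n+2j^3+1)^2=O(n^6)$. At most $\ell^2J^{24}$ pulses were switched. So these terms contribute $O(\ell^2J^{24}n^7\ell^{-2J})=O(\ell^{-J})$.

Now fix $\sigma\ge2$, and let $k=1$, $j=J+\sigma$ and $s=(\sigma+1)^3$. A switched pulse of level $p$ contributes $\pm\ell^{-j}\nabla[\omega(n-j)D(n)]$, where $D$ is as in Lemma \ref{boxes}(c) with $a=2p-1$. This vanishes for $n<j$. For $n\ge j$,
$$\nabla[\omega(n-j)D(n)]=\gamma\nabla D(n)+O\bigl(2^{-(n-j)/3}(n-p+s+1)^+\bigr).$$
The first summand is $O(s)$, and it vanishes outside a range of $O(s)$ levels $p$. Since $p\ge J$, we have $n-p+s+1\le n-j+2s$. The second summand, summed over $p$, is therefore $O(2^{-(n-j)/3}(n-j+2s)^2)=O(s^2)$. At most $\ell^2$ pulses of each level were switched, so the total is
$$\sum_{\sigma\ge2}\ell^{-J-\sigma}\,O\bigl(\ell^2(\sigma+1)^6\bigr)=O(\ell^{-J}).$$
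This proves the claim.

It remains to make $\rho(J)$ equal to $q$ when $J\in I_J$. For a counter $x$, the square $Q_n$ meets every coset of $k\Lambda(x)$ as soon as $n\ge k$. So switching a counter of depth $J$ changes $\ell^{-n}C_\Lambda(n)$ by exactly
$$\pm\sum_{k\ge1}k^2\sum_{j\ge kJ}\ell^{-j}\omega(n-j).$$
This is $0$ for $n<J$, is $\pm\ell^{-J}$ for $n=J$, and is $O(\ell^{-J})$ for all $n$. By (\ref{qrational}), the number $\ell^J(\rho(J)-q)$ is an integer, and we have just shown that it is $O(1)$. We can therefore make it $0$ by switching $O(1)$ counters. Afterwards we still have $\rho-q=O(\ell^{-J})$ on $I_J$, and the lemma follows since $\ell\ge\ell_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tuning}]
Start from the initial configuration, and apply Lemma \ref{digit} for $J=J_0,J_0+1,\dots$ in turn. Its hypothesis holds at each stage. For $n\in I_J$ with $n>(J-1)^{24}$ it is given by Lemma \ref{fresh}. Any other $n\in I_J$ lies in $I_{J-1}$, and there it is the conclusion of the previous stage.

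By Observation \ref{formula}, each stage is a finite computation. The value of $\Lambda$ at a point of depth $J$ is final after stage $J$, so the limiting configuration is computable from $\Phi$. If $n>(J_0-1)^{24}$, then stage $n$ achieves $\rho(n)=q$. Later stages alter only points of depth greater than $n$, and these do not affect $\rho(n)$.
\end{proof}

\section{A system which computes its own corrections}
\label{fixed}

We need two results from computability theory. Let $W_i$ be the subset of $\Z^{26}\times\Z^2$ enumerated by the $i$-th program.

\medskip\noindent
{\bf Fact 3} (Davis, Putnam, Robinson, Matiyasevich; see \cite{mat}). From $i$ one can compute a finite system $\Phi_i$ of polynomial equations over $\Z$ such that $(x,d)\in W_i$ if and only if $(x,d,w)$ solves $\Phi_i$ for some integer vector $w$.

\medskip
By adding unknowns for a copy of $d$ and for intermediate products, we may assume that $\Phi_i$ is a system in the sense of Section \ref{machine}.

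\medskip\noindent
{\bf Fact 4} (Kleene's recursion theorem; see \cite[Chapter 11]{rogers}). For every total computable function $\theta$ there is an index $i$ with $W_i=W_{\theta(i)}$.

\begin{proof}[Proof of Theorem \ref{main}]
For each $i$, let $\Lambda^i$ be the configuration which Theorem \ref{tuning} produces from $\Phi_i$. There is a total computable function $\theta$ with
$$W_{\theta(i)}=\{(x,d)\mid d\in\Lambda^i(x)\}.$$
Choose $i$ as in Fact 4, and put $\Phi=\Phi_i$. Then $\Lambda_\Phi=\Lambda^i$.

Form $L=H\times K$, $G$ and $S$ from this $\Phi$, with $\ell$ as in Section \ref{cancel}. By Observation \ref{formula}, we have $C_{G,S}=C_{\Lambda^i}$. So the sequence of rational numbers $\ell^{-n}(C_{G,S}(n)-f(n))$ has second difference $q>0$ for all large $n$. It therefore agrees, from some point on, with a quadratic polynomial with rational coefficients. The stated properties of $L$ come from Section \ref{nearly} and Lemma \ref{Kbasic}.
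\end{proof}

\section{Applications and a remaining question}
\label{apps}

\begin{corollary}
\label{counter}
Conjecture \ref{conj} is false. Among the finitely presented, torsion-free, residually finite groups which contain a non-abelian free group, there is one with a rational conjugacy growth series, and one with an algebraic series which is not rational.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $\Gamma=1$, and with $f(n)=0$ or $f(n)=\binom{2n}{n}$.
\end{proof}

Rivin's results on products \cite{rivin} suggest that a free direct factor might obstruct rationality. In fact the only obstruction which a direct factor can present is algorithmic.

\begin{theorem}
\label{character}
For a finitely presented group $\Gamma$ the following are equivalent.
\begin{enumerate}
\item[(a)] The conjugacy problem in $\Gamma$ is solvable.
\item[(b)] The group $\Gamma$ is a direct factor of a finitely presented group whose conjugacy growth series is rational for some generating set.
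\item[(c)] The group $\Gamma$ is a retract of a finitely presented group whose conjugacy growth series is algebraic for some generating set.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} shows that (a) implies (b), and (b) clearly implies (c). The remaining implication is a standard argument. Let $G$ and $S$ be as in (c). The coefficients of an algebraic power series over $\Z$ are computable, so $C_{G,S}$ is computable. Given $n$, use the finite presentation to enumerate the conjugate pairs among the words of length at most $n$. Stop when the equivalence relation generated by the pairs found has $C_{G,S}(n)$ classes. At that moment it is the conjugacy relation. So $G$ has solvable conjugacy problem. Two elements of a retract are conjugate in the retract if and only if they are conjugate in $G$, and (a) follows.
\end{proof}

For the ordinary growth series, the following phenomenon was discovered by Stoll \cite{stoll}.

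\begin{corollary}
\label{depend}
There is a finitely presented group whose conjugacy growth series is rational for one generating set and transcendental for another.
\end{corollary}

\begin{proof}
Let $G=F_2\times L$ be given by Theorem \ref{main}, with $\Gamma$ the free group $F_2$ and $f=0$. Take any generating set $S_L$ of $L$, and an integer $k$ with $3^k>|S_L|$. Let $X$ be the ball of radius $k$ in $F_2$ with respect to a free basis. In terms of that basis, the number of classes of length $m$ is comparable to $3^m/m$, by the formula in \cite{rivin}. So $c_{F_2,X}(n)$ is comparable to $3^{kn}/n$. The series $\mathcal{F}_{L,S_L}$ converges at $3^{-k}$. Hence, as $z$ increases to $3^{-k}$, the series
$$\mathcal{F}_{G,X\cup S_L}(z)=\mathcal{F}_{F_2,X}(z)\,\mathcal{F}_{L,S_L}(z)$$
is comparable to $-\log(1-3^kz)$. An algebraic function has a Puiseux expansion at every point, and cannot grow logarithmically. (This is the obstruction used in \cite{ac}.)
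\end{proof}

Our construction depends on a carefully chosen generating set, and so it leaves the following open.

\medskip\noindent
{\bf Question.} Is there a finitely presented group, not virtually abelian, whose conjugacy growth series is rational for \emph{every} generating set?

\medskip
An infinite finitely presented group with finitely many conjugacy classes would be such a group.

\end{document}
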